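# Which graphs obey "Gauss's law"?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Szeto defined a flux for sets of nodes in a graph, and asked which graphs make it equal to the enclosed charge. When the flux counts cliques, we show that the answer is exactly the graphs glued along cliques from complete graphs and planar triangulations. We then let the flux count arbitrary objects of diameter at most $r$, and determine the least possible $r$ for every graph up to a factor of two. Both of our bounds are attained. This gives a converse to the Sykes–Essam relation of percolation theory. For froths in three or more dimensions, $r$ must grow in proportion to the size of the system.

## I. INTRODUCTION

A field theory on a random lattice [1] keeps only those laws of the continuum that the underlying network can support. Gauss's law is a natural test. In a two-dimensional soap froth, the topological charge of a cluster of bubbles can be read off its boundary [2]. Chan and Szeto [3] turned this fact into a definition of flux for general graphs. They verified the law for trees and for triangular graphs away from defects, and found more examples numerically. They asked which graphs have a flux, whether only trees have a constant partial flux, and whether all spatial graphs such as froths have one.

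Several related identities are known. Sykes and Essam [4] found that the difference between the numbers of black and white clusters on a planar triangulation is a sum of local terms; Ref. [5] treats finite lattices. Gauss–Bonnet formulas hold for planar graphs [6] and, with the Euler characteristic of the clique complex, for all graphs [7]. These results produce an identity from a given structure.

Here we go the other way and deduce the structure from the identity. Theorem 1 classifies the graphs with a clique flux, using a theorem of Seymour and Weaver [8]. Theorem 2, our main result, treats local fluxes of every range. It shows that Gauss's law can hold on a large scale only because of a planar triangulation. Theorem 3 rules out a local law for higher-dimensional froths.

## II. THEORY

### A. Inspiration

Let $G=(V,E)$ be a finite, simple, connected graph with at least two nodes. We identify a set of nodes with the subgraph it induces. Color a set $S$ black and its complement $\bar S$ white. A *cluster* is a connected component of one color. Let $c(S)$ be the number of components of $S$, and put
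$$D(S)=c(S)-c(\bar S).$$

We call the graph of a triangulation of the 2-sphere a *sphere*. In a plane graph, let $\chi(S)$ be the number of nodes, minus edges, plus faces, lying wholly in $S$. In a sphere, each face of the black subgraph is either a black triangle or contains exactly one white cluster. Euler's formula then gives
$$\chi(S)=1+D(S),\qquad D(S)=\tfrac12\left[\chi(S)-\chi(\bar S)\right].\tag{1}$$
This is the Sykes–Essam relation. Although $D$ is defined by global connectivity, it is here a sum of local terms. We will see that Gauss's law expresses precisely this property.

### B. Flux

Fix an integer $r\ge1$. A set is *$r$-small* if any two of its nodes are within distance $r$ in $G$. The 1-small sets are the cliques. A *flux of range $r$* is a function
$$\Phi(S)=1+D(S)+\sum_{H\ r\text{-small}}a_H(S\cap H),\tag{2}$$
where $a_H(\varnothing)=a_H(H)=0$ and $a_H(H\setminus T)=-a_H(T)$. Thus only sets crossing the boundary contribute to the sum.

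Call $S$ a *bond* if $S$ and $\bar S$ are both nonempty and connected. Gauss's law,
$$\Phi(S)=Q(S):=\sum_{v\in S}q_v,$$
has two natural readings. A *full law* holds for all $S$, and a *bond law* holds for all bonds. The law for connected $S$ lies between the two.

Equation 2 is the complete flux of Ref. [3], with its constant $A_0\neq0$ scaled to 1. As in the general definition there, the coefficients may depend on $H$. The two definitions agree for all $S$ when the $H$ are cliques, and for all $H$ when $S$ is a bond. In the remaining case, Ref. [3] evaluates a term separately for each cluster meeting $H$. We evaluate it once, so that it depends only on the colors in $H$.

A function of $S$ is *$r$-local* if it is a sum of functions of $S\cap H$ with $H$ $r$-small. It is *odd* if complementing $S$ changes its sign.

**Lemma 1.** *A full law of range $r$ exists if and only if $D$ is $r$-local. A bond law of range $r$ exists if and only if some odd $r$-local function $\psi$ vanishes on all bonds and has $\psi(\varnothing)=1$.*

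*Proof.* A full law gives $D=Q-1-\sum a_H$, which is $r$-local. Given a bond law, take $\psi=1+\sum a_H-Q$. The sum $\psi(S)+\psi(\bar S)$ is constant and vanishes on a bond, so $\psi$ is odd.

For the converses, let $g=D$ or $g=-\psi$. Write $[\cdot]$ for an indicator. Expand $g$ in the functions $[T\subseteq S]$ and antisymmetrize:
$$g(S)=\sum_T m_T\left([T\subseteq S]-[T\subseteq\bar S]\right).\tag{3}$$
Here $T$ is nonempty and $r$-small, and $\sum m_T=-g(\varnothing)=1$. With $n=|T|$ and $l=|T\cap S|$, set
$$a_T=m_T\left(\frac{2l}{n}-1\right)\quad(0<l<n),\qquad q_v=\sum_{T\ni v}\frac{2m_T}{|T|}.\tag{4}$$
Then $1+g+\sum a_T=1+\sum m_T(2l/n-1)=Q$. On bonds, $-\psi=0=D$. ∎

The coefficients in Equation 4 depend only on $T$ and $l$, as required in Ref. [3]. For such coefficients the charges of a full law are unique. To see this, blacken the nodes in uniformly random order. By symmetry, the mean increment of each $a_H$ at $v$ is zero. Hence $q_v$ is $A_0$ times the mean increment of $D$ at $v$, which is its Shapley value. In particular, a full law with $A_0=0$ has $\Phi\equiv0$.

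### C. Contraction and Gluing

Contract some disjoint connected sets to single nodes. A coloring of the new graph lifts to one of $G$ with the same cluster counts, and $r$-small sets map to $r$-small sets. By Lemma 1, *both laws pass to contractions without increasing the range*.

Suppose $G=G_1\cup G_2$, where $G_1\cap G_2$ is a nonempty clique $K$. The black nodes of $K$ lie in one cluster, as do the white ones. Therefore
$$D_G=D_{G_1}+D_{G_2}-D_K,\qquad D_K(S)=[K\subseteq S]-[K\subseteq\bar S].\tag{5}$$
Contracting each component of $G_2-K$ into a neighbor in $K$ gives $G_1$. So $G_1$ is a contraction of $G$, and its distances agree with those of $G$.

A connected graph is *prime* if no clique disconnects it. The maximal prime induced subgraphs of $G$ are its *atoms* [9]. Split $G$ along separating cliques until all pieces are prime. No split divides an atom, so every atom is a piece. Any other piece lies in a separating clique and is complete. Lemma 1 and Equation 5 now give:

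**Lemma 2.** *$G$ has a full law of range $r$ if and only if all its atoms do.*

We also need an obstruction. Let $W_4$ be the wheel with four spokes.

**Lemma 3.** *Suppose $G$ contracts to $W_4$, with rim sets $X_1,\dots,X_4$ in cyclic order. If the distances $d(X_1,X_3)$ and $d(X_2,X_4)$ in $G$ exceed $r$, there is no bond law of range $r$.*

*Proof.* If $\psi$ is $r$-local and $d(X,X')>r$, then
$$\psi(S\cup X\cup X')+\psi(S)=\psi(S\cup X)+\psi(S\cup X').$$
Take $\psi$ from Lemma 1. Adding $X_1,X_3$ to $S=\varnothing$ gives $\psi(X_1\cup X_3)=-1$, because $X_1$ and $X_3$ are bonds. Adding $X_2,X_4$ to $S=X_1\cup X_3$ gives $\psi(X_1\cup X_3)=0$, because the other three sets are bonds. ∎

### D. Clique Flux

**Theorem 1.** *The following are equivalent.*

*(a) $G$ has a full law of range 1.*

*(b) $G$ has a bond law of range 1.*

*(c) $G$ does not contract to $W_4$ or to any $K_{2,m}$ with $m\ge2$.*

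*(d) Every atom of $G$ is a complete graph or a sphere.*

A *bridge* of a cycle is a chord, or a component of the rest of the graph together with its attaching edges. Seymour and Weaver [8] proved the following. If every cycle of length at least 4 in a simple 3-connected graph has at least two bridges, then the graph is built from complete graphs and spheres by gluing along cliques.

*Proof.* Equations 1 and 5 show that $D$ is 1-local for spheres and complete graphs. So (d) implies (a) by Lemma 2, and (a) trivially implies (b).

Assume (b). Lemma 3 excludes $W_4$. The graph $K_{2,m}$ has no triangle, so by Equation 3 every odd 1-local function on it is affine. Its single nodes are bonds, which forces $\psi(S)=1-|S|$. But the two ends of an edge also form a bond, a contradiction. This proves (c).

Assume (c), and let $A$ be an atom that is not complete. It is a contraction of $G$, and it has at least four nodes and no cut node. Two nodes separating $A$ would be nonadjacent, and contracting the components between them would give $K_{2,m}$. So $A$ is 3-connected.

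Suppose a cycle of length at least 4 has at most one bridge. Every node of the cycle has degree at least 3, so it attaches to that bridge. The bridge is therefore not a chord, and $A$ contracts to $W_4$, which is excluded. The Seymour–Weaver theorem now applies. Being prime, $A$ is a sphere. ∎

### E. Flux of Longer Range

A *hole* is a chordless cycle of length at least 4. Its *diameter* is the largest distance in $G$ between two of its nodes. Let $h(G)$ be the largest diameter of a hole in an atom that is not a sphere, or 0 if there is no such hole. Let $\rho(G)$ be the least range of a full law.

**Theorem 2.** *For every graph,*
$$\lceil h/2\rceil\le\rho\le\max(h,1).$$
*In particular, a prime graph with a full law of range $r$ and a hole of diameter greater than $2r$ is a sphere.*

We use one node as a probe. Given a coloring of $G-u$, let $n_u$ be the number of its clusters adjacent to $u$. For $u\notin S$,
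$$D(S\cup\{u\})-D(S)=2-n_u.$$
Let $F$ be a set containing neither $u$ nor a neighbor of $u$. We say that $u$ is *blind* to $F$ if recoloring nodes of $F$ never changes $n_u$.

In the unique expansion $D=\sum_T\mu_T[T\subseteq S]$, the increment above depends on the color of $x$ exactly when some $T$ containing $u$ and $x$ has $\mu_T\ne0$. Hence *$D$ is $r$-local if and only if every node is blind to all nodes farther than $r$ from it*.

Now let $Z$ be a connected set at distance at least 2 from $u$, and color $G-u-Z$. Let $b$ and $w$ count the black and white clusters adjacent to both $u$ and $Z$. Coloring $Z$ black merges the former, and coloring it white merges the latter. Blindness to $Z$ therefore implies
$$\max(b,1)=\max(w,1)\quad\text{for every coloring}.\tag{6}$$
When $Z$ is a single node, the converse also holds.

We need the two paths theorem [10, 11] in Thomassen's form; see also Ref. [12]. A *rib* is a plane graph with outer cycle $y_1y_2y_3y_4$, in which all inner faces are triangles and all triangles are faces. A *web* is obtained by adding to each triangle a possibly empty clique of new nodes, joined to its three corners. The theorem says that a graph has no two disjoint paths, from $y_1$ to $y_3$ and from $y_2$ to $y_4$, if and only if it is a spanning subgraph of such a web.

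**Lemma 4.** *Let $G$ be prime. Let $W$ and $Z$ be distinct components of $G-K$, each adjacent to every node of $K$. Suppose $u\in W$ has no neighbor in $K$ and is blind to $F=V\setminus W$. Suppose also that a hole passes through $u$ and a node of $Z$. Then $K$ is a hole, $F=K\cup Z$, and $F$ is a triangulated disk with boundary $K$.*

*Proof.* **Step 1: four arms.** Follow the hole from $u$ in both directions until it first meets $K$, and omit $u$. This gives disjoint paths $A_1,A_3$ with no edge between them, ending at $k_1,k_3\in K$.

Color these paths black and the rest of $G-u-Z$ white. Then $b=2$, so $w=2$ by Equation 6. In these two white clusters choose paths $A_2,A_4$ that start at neighbors of $u$ and stop at their first nodes $k_2,k_4$ in $K$. In $G-u-Z$:

(i) every path from $A_2$ to $A_4$ meets $A_1\cup A_3$;

(ii) every path from $A_1$ to $A_3$ meets $A_2\cup A_4$.

Statement (i) holds by construction. If a path violated (ii), recoloring it black would give $b=1$ and $w\ge2$, contrary to Equation 6.

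**Step 2: four sectors.** The sets $A_i-k_i$ are nonempty and connected. Enlarge them to disjoint connected sets $Y_i\subseteq W-u$ with maximal union. By (i) and (ii), no edge joins $Y_1\cup\{k_1\}$ to $Y_3\cup\{k_3\}$, or $Y_2\cup\{k_2\}$ to $Y_4\cup\{k_4\}$. Color $Y_1,Y_3$ black and $Y_2,Y_4$ white.

Any uncovered nodes form whole components of $W-u$. Such a component is adjacent to $u$, and also to $K$ because $u$ is not a cut node. Coloring these components black would give $b\ge3$ and $w=2$ for the connected set $F$. So the $Y_i$ partition $W-u$.

When $F$ is all black, $n_u=3$. By blindness this holds for every coloring of $F$. We obtain the characteristic property of the game of Hex [13]:

(H) *For every coloring of $F$, exactly one of the pairs $Y_1,Y_3$ and $Y_2,Y_4$ lies in a common cluster of $G-u$.*

**Step 3: $K$ is a hole.** Let $T_i$ be the set of nodes of $K$ adjacent to $Y_i$. These sets cover $K$. Each $k_i$ lies in $T_i$ but not in the opposite set $T_{i+2}$, with indices taken modulo 4.

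Color a set $U\subseteq K$ white and the rest of $F$ black. Through $Z$, black joins $Y_1$ to $Y_3$ exactly when $U$ contains neither $T_1$ nor $T_3$. By (H), $U$ therefore contains a path from $T_2$ to $T_4$ exactly when it contains $T_1$ or $T_3$.

Neither of $T_1,T_3$ contains the other, so they are precisely the minimal sets containing such a path. Each is thus a chordless path that meets $T_2$ only at its first node and $T_4$ only at its last. Exchanging colors gives the same statement for $T_2,T_4$ as paths from $T_1$ to $T_3$.

Consecutive $T_i$ therefore share exactly one node, an end of both. A node common to $T_1$ and $T_3$ is itself a path between them, so it is the whole of $T_2$ or $T_4$. The same holds for the other pair. Hence the four paths join into a cycle through all of $K$, which contains the four distinct nodes $k_i$.

Let $xy$ be an edge in $K$. Up to symmetry there are three cases.

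- If $x,y$ lie in one $T_i$, the edge belongs to the cycle.
- If $x\in T_1$ and $y\in T_3$, then $\{x,y\}$ contains $T_2$ or $T_4$. Each of these meets both $T_1$ and $T_3$, so $x,y$ lie in one $T_i$.
- If $x\in T_1\setminus T_2$ and $y\in T_2\setminus T_1$, follow $xy$ and then $T_2$ to $T_3$. This path misses the node $T_1\cap T_2$, so it contains $T_4$. Since $k_4\notin T_2$, we get $x=k_4$. The edge then joins opposite sets, as in the previous case.

So $K$ is a hole.

**Step 4: the disk.** Form $G'$ from $F$ by adding a cycle $y_1y_2y_3y_4$ and joining $y_i$ to all of $T_i$. Give $y_i$ the color of $Y_i$. By (H), $G'$ has no disjoint paths from $y_1$ to $y_3$ and from $y_2$ to $y_4$. It is therefore a spanning subgraph of a web with some rib $R$.

Each opposite pair of the $y_i$ can be joined through $F$, and the web has no such disjoint paths. So the outer cycle has no chord in $R$. Adding a node adjacent to the four $y_i$ gives a sphere $R^+$ with at least six nodes and no separating triangle. Such a sphere is 4-connected.

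We claim that every edge of $R$ belongs to $G'$. Suppose $e=xx'$ does not. It is an inner edge, with faces $xx't$ and $xx't'$. Menger's theorem in $R^+$ gives four disjoint paths from $\{x,t,x',t'\}$ to $\{y_1,\dots,y_4\}$. These paths lie in $R-e$, where $xtx't'$ bounds a face. By planarity, $x$ and $x'$ are linked to opposite nodes $y_i$.

Color each path like its end $y_i$. Give the new web nodes on the two faces at $e$ the color of $t$ and $t'$. Color all other nodes arbitrarily. The two paths of either color, joined by an arc across the quadrilateral face, separate the ends of the other color. So neither pair is joined in $R-e$.

A one-colored detour through new web nodes connects two corners of a triangle. By our choice of colors these cannot be $x$ and $x'$, so they are already adjacent in $R-e$. Hence neither pair is joined in $G'$. This contradicts (H) and proves the claim.

Next suppose $G'-V(R)$ has a component $P$. Its neighbors lie in a triangle $\Delta$ of $R$, which is now known to be a clique of $G'$.

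Assume that $P$ meets $K$. A hole minus a clique is connected, so $K\setminus\Delta\subseteq P$. Thus $T_i\subseteq\Delta$ whenever $y_i\notin\Delta$. Opposite nodes $k_i$ are nonadjacent, so $\Delta$ must contain one $y_i$ from each opposite pair. It must also contain the two nodes $k_j$ belonging to the other two indices. This is impossible for a triangle.

So $P$ misses $K$. The clique $\Delta\cap F$ then separates $P$ from $u$ in $G$, although $G$ is prime. We conclude that $G'=R$.

Finally, $K$ is a hole in the sphere $R^+$, so it has nodes on both sides. By Equation 1 its complement has exactly two components. One consists of the five added nodes. The other is $F\setminus K$, which must therefore equal $Z$. Hence $F$ is the disk on one side of $K$. ∎

*Proof of Theorem 2.* By Lemma 2 we may assume that $G$ is prime.

For the upper bound, spheres have range 1. In any other prime graph, let $u,v$ be nonadjacent nodes at distance greater than $h$. If $b\ge2$ or $w\ge2$ for $Z=\{v\}$, shortest paths through two of the clusters form a hole through $u$ and $v$. This is impossible, so Equation 6 holds and $u$ is blind to $v$.

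For the lower bound, suppose there is a full law of range $r$ and a hole through nodes $u,v$ with $d(u,v)\ge2r+1$. We must show that $G$ is a sphere. Theorem 1 settles $r=1$, so let $r\ge2$.

Delete the ball of radius $r$ about $u$. Let $Z$ be the remaining component containing $v$, and let $K$ be its set of neighbors. Every node of $K$ is at distance exactly $r$ from $u$. So the component $W$ of $G-K$ containing $u$ is also adjacent to every node of $K$.

Every node outside $Z$ is farther than $r$ from $v$. Lemma 4, with $v$ as the probe, shows that $K$ is a hole and that $V\setminus Z=W\cup K$ is a triangulated disk bounded by $K$. Contracting $Z$ therefore gives a sphere.

We claim that $u$ is blind to $K\cup Z$. Since $d(u,Z)>r$, we may blacken all of $Z$ without changing $n_u$. We can then compute $n_u$ in the contracted sphere. There $D$ is 1-local and $u$ has no neighbor in $K$, so the colors on $K$ do not matter. This proves the claim.

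Lemma 4, now with $u$ as the probe, shows that $K\cup Z$ is a second triangulated disk bounded by $K$. Thus $G$ is a sphere. ∎

## III. EXAMPLES

### A. Trees

*Only trees have a constant partial flux*, even if the law is required only on bonds. A constant partial flux means that all $a_H$ vanish, so every bond has charge 1. A graph with a cycle contracts to a triangle. Each of its three parts is a bond, and so is the union of any two. This would give $1+1=1$.

### B. Planar Graphs

For a sphere, Equations 1 and 4 give $q_v=(6-\deg v)/6$. Only facial triangles contribute to the flux. The difficulty with defects in Ref. [3] thus disappears once separating triangles receive coefficient zero.

In any 2-connected plane graph, Euler's formula gives $\chi(S)=1$ on bonds. Taking $\psi(S)=\frac12[\chi(\bar S)-\chi(S)]$ gives a bond law with partial flux
$$\Phi''(S)=1-\sum_n\ \sum_{0<l<n/2}\left(\frac12-\frac ln\right)F^\circ_{nl}(S),$$
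where $F^\circ_{nl}$ counts the $n$-sided faces with $l$ nodes in $S$. The charge is the usual combinatorial curvature [6].

Up to scale, this yields the expressions $4-F^\circ_{41}$ and $10-3F^\circ_{51}-F^\circ_{52}$ found numerically for the cube and dodecahedron [3]. These should be read as bond laws. For the three neighbors of a node of the cube, the first expression, evaluated cluster by cluster, gives flux 5 and charge 3.

### C. Cycles and Cylinders

Both bounds of Theorem 2 are attained. On a cycle of length $n\ge4$, take two nodes at the largest distance and blacken the rest. Then $b=2$ and $w=0$, so $\rho=h=\lfloor n/2\rfloor$.

For the lower bound, fix $r\ge2$. Take 4-cycles $\{(t,i):i\in\mathbb Z_4\}$ at levels $t=1,\dots,2r-2$. Join $(t,i)$ to $(t+1,i)$ and $(t+1,i+1)$. Add a node $u$ at level 0 joined to the whole first cycle, and a node $v$ at level $2r-1$ joined to the whole last cycle. This is a sphere $G_0$. Form $G$ by adding the four edges from $(r-1,i)$ to $(r,i-1)$.

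The graph $G$ is not planar. It is prime, because a clique occupies at most two adjacent nodes in each of two consecutive levels, and deleting these leaves $G$ connected. The nodes $(t,0)$ and $(t,2)$ form a hole with $u$ and $v$, so $h\ge2r-1$.

Two nodes at distance greater than $r$ differ in level by more than $r$. Levels $r-1$ and $r$ therefore lie strictly between them, and every cluster adjacent to both nodes meets both of these levels. We check Equation 6 in three cases.

- If either level is not colored alternately, each color is connected within it, so $b,w\le1$.
- If both alternate with opposite phases, each color is connected within their union, so again $b,w\le1$.
- If both alternate with the same phase, the added edges join different colors. Then $b,w$ are as in the sphere $G_0$, where Equation 6 holds.

Hence $\rho\le r$, and Theorem 2 gives $\rho=\lceil h/2\rceil=r$.

### D. Froths in Higher Dimensions

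The *tree-length* $\tau$ of a graph is the least $r$ for which it has a tree-decomposition with $r$-small bags [14].

**Theorem 3.** *Let $G$ be the graph of a triangulated compact connected manifold of dimension $d\ge3$, with or without boundary. The least range $\rho_b$ of a bond law satisfies*
$$(\tau-1)/3\le\rho_b\le\tau.$$
*If the manifold is a region of $\mathbb R^d$ containing a square of side $L$, and all simplices have diameter at most 1, then $\rho_b\ge L-2$.*

*Proof.* The upper bound holds in every graph. Let $\gamma(S)$ be the number of bags meeting $S$, minus the number of tree edges whose two bags share a node of $S$. For nonempty connected $S$ these bags and edges form a tree, so $\gamma(S)=1$. Now use $\psi(S)=\gamma(\bar S)-\gamma(S)$ in Lemma 1.

For the lower bounds, call four connected sets $X_1,\dots,X_4$ an *$r$-ring* if cyclically consecutive sets meet or are adjacent, and opposite sets are farther apart than $r$. We show that an $r$-ring excludes a bond law of range $r$.

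Choose an $r$-ring of least total size. Each $X_i$ is then a chordless path. Only its first node lies in or next to $X_{i-1}$, and only its last lies in or next to $X_{i+1}$. A node shared with $X_{i+1}$ would violate this condition if it had a predecessor, and would bring $X_{i-1}$ within distance 1 of $X_{i+1}$ otherwise. So the four paths are disjoint and form a hole.

A hole contains at most two nodes of any simplex, so every $(d-1)$-face has a node outside it. Any two $d$-simplices are linked by a chain through shared $(d-1)$-faces. The complement of the hole is therefore connected and adjacent to every node of the hole. Lemma 3 now excludes the law.

To find a ring, we use the standard layering partition [14, 15]. Choose a root. Put two nodes at depth $n$ in the same class if they are joined by a path at depths at least $n$. The classes form a tree, and the unions of each class with its parent are the bags of a tree-decomposition. If all classes are $3r$-small, then $\tau\le3r+1$.

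Otherwise some class, at depth $n$, contains nodes $x,y$ with $d(x,y)\ge3r+1$, and so $n\ge r+1$. Let $X_1$ and $X_3$ be the next $r$ nodes on shortest paths from $x$ and $y$ to the root. Let $X_2$ be a path from $x$ to $y$ at depths at least $n$. Let $X_4$ be the ball of radius $n-r-1$ about the root. These sets form an $r$-ring, which proves $\tau\le3\rho_b+1$.

For the last statement, let $X_i$ be the nodes of the simplices meeting the $i$th side of the square. Opposite sets are at graph distance at least $L-2$. They form an $r$-ring whenever $r<L-2$. ∎

## IV. DISCUSSION

The table summarizes the results.

| Flux | Law required on | Graphs that obey it |
|---|---|---|
| Constant partial flux | Bonds, or all sets | Exactly the trees |
| Cliques | Bonds, or all sets | Exactly those whose atoms are complete graphs or spheres |
| Range $r$ | All sets | Only those with $h\le2r$, and all those with $h\le r$ |
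| Range $r$, triangulations with $d\ge3$ | Bonds | Only those with $\tau\le3r+1$, and all those with $\tau\le r$ |

Theorem 1 replaces the $2^{|V|}$ linear equations of Ref. [3] by a polynomial-time test: find the atoms [9] and check each one. Equations 1, 4 and 5 then give the flux explicitly. If all cliques of a given size must share their coefficients, the condition of Theorem 1 is still necessary, but we do not claim that it is sufficient.

Theorem 2 shows that a family of graphs has a Sykes–Essam relation of bounded range, meaning that $D$ is local, exactly when $h$ is bounded on the family. Theorem 3 shows that the generalization to higher-dimensional froths anticipated in Ref. [3] fails for a flux of this form.

Two questions remain open. The first is whether the necessary condition $h\le2r$ can be improved to $h\le2r-1$; the cylinders show that it can go no lower. The second is the classification of bond laws for $r\ge2$. Planar graphs with small faces have them, as do graphs of small tree-length. We suspect that these are essentially the only 4-connected examples, but have not proved it.
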